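\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\mathrm{sgn}}
\begin{document}

\title{Exact Lyapunov steps and mode periods for hard disks in a narrow channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of quasi-one-dimensional hard disks show Lyapunov modes whose period is about twice that of the momentum auto-correlation function. We calculate both the modes and the auto-correlation function, with no closure assumption, for hard balls in equilibrium in a very narrow and dense channel. We prove that all slowly decaying tangent vectors are superpositions of longitudinal and momentum-proportional waves. Their complex rates $z$ obey $dz^4-(d-1)k^2z^2+3k^4=0$ in $d$ dimensions. For disks and spheres the smallest finite-time Lyapunov exponents form equally spaced four-point steps, and these steps also give lower bounds on sums of the infinite-time exponents. The mode period is $4/\sqrt{2\sqrt6-1}\approx2.026$ sound periods for disks and $\sqrt5$ sound periods for spheres. In the same limit the auto-correlation function has no periodic oscillation. The factor two is therefore an approximation, and the oscillation of the modes does not depend on an oscillation of the momentum correlations.
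\end{abstract}
\maketitle

\section{Introduction}

The Lyapunov exponents of a many-hard-disk system that lie closest to zero are grouped into steps, and the corresponding vectors are long waves \cite{DPH,PH}. These Lyapunov modes are modulations of the zero modes generated by translations in space and time. A longitudinal wave and a wave proportional to the momenta occur in pairs, and each pair oscillates in time \cite{TM03,EFPZ}.

Taniguchi and Morriss \cite{TM05} measured the longest period $T_{lya}$ of this oscillation in a quasi-one-dimensional system. They compared it with the period $T_{acf}$ of the longitudinal momentum auto-correlation function and found
\begin{equation}
T_{lya}\approx 2T_{acf}
\label{TM}
\end{equation}
for several particle numbers and boundary conditions. They later reported the same ratio in fully two-dimensional systems \cite{TM06}. Their explanation, offered as a physical argument, starts from the oscillation of the auto-correlation function and does not predict either period separately.

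Other theories of the modes use random matrices in place of the dynamics \cite{EG}, or a kinetic equation in tangent space \cite{MM,dWvB}. The work closest to ours is that of de Wijn and van Beijeren \cite{dWvB}. They treated the modes as Goldstone modes and obtained a quartic dispersion relation whose coefficients rest on molecular chaos. At low density their longitudinal exponent differs from simulations by $30\%$. Chung, Truant and Morriss \cite{CTM} calculated exponents from mode forms and amplitudes taken as known. Spectra of narrow channels were computed in Ref.~\cite{FMP}. To our knowledge, the published literature has no proof of the steps or of the mode period for hard disks in equilibrium.

This paper has two aims. The first is to derive the form of the modes, their period and their steps from the deterministic dynamics, in a limit where every coefficient can be found exactly. The second is to decide the status of Eq.~(\ref{TM}) in that limit.

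The limit is that of a dense channel with very little clearance. The motion along the channel then becomes that of hard rods, but the tangent dynamics stays unstable, because it still feels the curvature of the disks. The results are uniform in the particle number. They concern tangent vectors followed for any fixed number of periods. For the infinite-time exponents we prove an inequality in one direction only.

The model is introduced in Sec.~\ref{system}. The modes and steps are obtained in Sec.~\ref{modes}, and the auto-correlation function and the ratio of periods in Sec.~\ref{acf}. Section~\ref{conclusion} contains concluding remarks. Two lemmas are proved in the appendices.

\section{Quasi-one-dimensional system}
\label{system}

\subsection{Model and limit}

We consider $N$ hard balls of unit mass and diameter $\sigma$ in $d\ge2$ dimensions, with centers $\bfr_j=(x_j,y_j)$ and velocities $\bfv_j$. The coordinate $x_j$ has period $L$, and reflecting walls confine $y_j$ to $[0,h]^{d-1}$. For $d=2$ this is the boundary condition (P,H) of Ref.~\cite{TM05}, in a channel of width $\sigma+h$. For small $h$ the balls keep their cyclic order. The initial state is drawn from the canonical ensemble, and $\E$ denotes the average over it.

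We choose units with $k_BT=1$ and free length $L-N\sigma=1$. The ratio of the mean gap to the diameter is then $\eps=1/(N\sigma)$. At fixed $\eps$, an exponent of order one in these units is of order $1/N$ in molecular units. Our limit is
\begin{equation}
\eps\to0,\qquad \eps N^2\to\infty,\qquad 0<h\le h_0(N,\eps),
\label{limit}
\end{equation}
where $h_0>0$ is fixed in Sec.~\ref{rods}. The second condition only requires the system to be long. In particular, $N$ may tend to infinity at fixed density before $\eps\to0$. Convergence of random quantities means convergence in probability.

\subsection{Stable tangent vectors}

Let two balls collide with normal $\bfn$ and incoming relative velocity $\bfu$. Write $\delta\mathbf{b}$ and $\delta\bfu$ for the perturbations of their relative position and velocity. With $\mathsf R=1-2\bfn\bfn^T$, the tangent map is \cite{DPH}
\begin{equation}
\delta\mathbf{b}'=\mathsf R\,\delta\mathbf{b},\qquad
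\delta\bfu'=\mathsf R\,\delta\bfu-2[(\bfu\cdot\delta\bfn)\bfn+(\bfu\cdot\bfn)\delta\bfn],\qquad
\delta\bfn=\frac1\sigma\Big(\delta\mathbf{b}-\frac{\bfn\cdot\delta\mathbf{b}}{\bfn\cdot\bfu}\,\bfu\Big).
\label{map}
\end{equation}
The center of mass perturbation is unchanged. A wall reflects $\delta\bfr_j$ and $\delta\bfv_j$.

We use the norm $\|\delta\bfr\|^2=N^{-1}\sum_j|\delta\bfr_j|^2$. The map (\ref{map}) preserves this norm and increases $\sum_j\delta\bfr_j\cdot\delta\bfv_j$ by $\sigma|\bfu\cdot\bfn||\delta\bfn|^2$. Hence $\|\delta\bfr(t)\|^2$ is convex in $t$, as is well known for semi-dispersing billiards \cite{Sinai}.

It follows that for each $\delta\bfr(0)$ exactly one solution has $\delta\bfr(t)$ bounded for $t\ge0$. It is the limit, as $T\to\infty$, of the solutions with $\delta\bfr(T)=0$. It is unique because a bounded, non-negative convex function that vanishes at $t=0$ vanishes identically. We call this solution a stable vector and write
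\begin{equation}
\delta\bfr(t)=\Phi(t)\,\delta\bfr(0).
\end{equation}
The $dN\times dN$ matrix $\Phi(t)$ is a contraction.

Every covariant Lyapunov vector with a negative exponent is a stable vector. Those with positive exponents follow by time reversal. For a stable vector, convexity gives $\int_{t+1}^\infty\|\delta\bfv\|^2dt'\le\frac12\|\delta\bfr(t)\|^2$, so the position part determines its exponent. The Lyapunov exponents of $\Phi$ are therefore $-\lambda_1\ge\dots\ge-\lambda_{dN}$, where $0\le\lambda_1\le\lambda_2\le\cdots$ is the non-negative half of the spectrum. The zero modes $\delta\bfr_j=\bfe_x$ and $\delta\bfr_j=\bfv_j$ give $\lambda_1=\lambda_2=0$.

\subsection{Reduction to hard rods}
\label{rods}

Put $q_j=x_j-j\sigma$, so that $q_{j+N}=q_j+1$. As $h\to0$ the collisions become head-on and exchange the longitudinal velocities. The points $q_j(t)$, which we call rods, are then the ordered positions of $N$ freely moving points $s_a(t)=s_a+v_at$ on a ring of length one \cite{Jepsen,LP}. We call these free points lines. Each crossing of two lines is a collision of two rods.

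The $s_a$ are independent and uniform, and the $v_a$ are independent standard Gaussians. We number the rods so that $q_1,\dots,q_N\in[0,1)$ at $t=0$. This cyclic renumbering affects none of our statements. Each rod keeps its vector $\eta_j$ of transverse speeds, the absolute values of the components of $\dot y_j$. The $\eta_j$ are independent of each other and of the lines, and $\E|\eta_j|^2=d-1$.

Let $X_a$ be the perturbation $\delta x$ of the rod currently on line $a$. Let $Y_j$ be $\delta y_j$ with each component multiplied by the sign of that component of $\dot y_j$. The vector $w=(X,Y)$ is continuous at all collisions and has the same norm as $\delta\bfr$.

Suppose that lines $a,b$ cross at time $t_c$ in a collision $c$ of rods $j,j+1$. Let $\varsigma_c$ be the diagonal matrix whose entries are $+1$ or $-1$ according as the two balls move in the same or in opposite directions along each transverse axis. Define
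\begin{equation}
e_c(w)=|u|\,\big|Z_{j+1}-\varsigma_cZ_j\big|^2,\qquad
Z_i=Y_i-\frac{X_a-X_b}{u}\,\eta_i,\qquad u=v_a-v_b,
\label{ec}
\end{equation}
with $w$ evaluated at $t_c$. For $\bfn=\bfe_x$, Eq.~(\ref{map}) says that $\dot w$ jumps by $\nabla e_c(w)/(2\sigma)$. Between collisions $\ddot w=0$. We call this system the rod model. Its tangent equation is the Euler--Lagrange equation of
\begin{equation}
Q_N(w)=\int_I\|\dot w\|^2dt+\eps\sum_{t_c\in I}e_c(w)
\label{QN}
\end{equation}
on a time interval $I=[t_1,t_2]$. More precisely, a solution $w$ and any continuous path $\varphi$ with square integrable derivative satisfy
\begin{equation}
Q_N(w,\varphi)=(\dot w,\varphi)\big|_{t_1}^{t_2},
\label{green}
\end{equation}
where $Q_N(\cdot,\cdot)$ and $(\cdot,\cdot)$ are the bilinear forms of $Q_N$ and $\|\cdot\|^2$.

\begin{lemma}
Fix $N$, $\eps$ and a bounded time interval, and let $h\to0$.
(i) In the variables above, the motion and the tangent map differ by $o(1)$ from those of the rod model, taken with the signs $\varsigma_c$ of the true motion.
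(ii) Fix a subinterval. On the event that no pair of lines crosses twice in it, the entries of the $\varsigma_c$ in it become independent fair signs, independent of all $s_a,v_a,\eta_j$.
\label{lemrod}
\end{lemma}

The proof is in Appendix~\ref{appA}. For a stable vector with $\|\delta\bfr(0)\|\le1$, the norm $\|\delta\bfv(0)\|$ is at most $2$ divided by the time of the first collision between balls. We can therefore choose $h_0(N,\eps)$ so that, with probability tending to one, every such vector stays within $1/N$ of the rod solution with the same initial data for $0\le t\le N$. We also choose it so that the errors in (ii) are negligible for the finitely many subintervals used in Appendix~\ref{appB}.

\section{Lyapunov steps and modes}
\label{modes}

\subsection{Time-oscillating Lyapunov modes}

The slow tangent vectors turn out to have the form
\begin{equation}
\delta\bfr_j(t)=\xi(j/N,t)\,\bfe_x+\theta(j/N,t)\,\bfv_j(t),
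\label{form}
\end{equation}
where the fields $\xi(s,t)$ and $\theta(s,t)$ have period one in $s$ and satisfy
\begin{equation}
\xi_{tt}+\xi_{ss}+2\theta_{st}=0,\qquad
d\,\theta_{tt}+3\theta_{ss}+2\xi_{st}=0 .
\label{pde}
\end{equation}
Subscripts $s$ and $t$ denote derivatives. For $k=2\pi n\neq0$, with $n$ an integer, these equations have the solutions
\begin{equation}
(\xi,\theta)=(2ikz,\;k^2-z^2)\,e^{zt+iks},\qquad
dz^4-(d-1)k^2z^2+3k^4=0 .
\label{wave}
\end{equation}
We take $2\le d\le13$ from now on. The four roots are then $z=|k|(\pm\mu\pm ic_{lya})$, with
\begin{equation}
\mu^2=\frac{2\sqrt{3d}+d-1}{4d},\qquad
c_{lya}^2=\frac{2\sqrt{3d}-d+1}{4d}.
\label{constants}
\end{equation}
For disks, $\mu\approx0.8587$ and $c_{lya}\approx0.6981$. The solutions of Eq.~(\ref{pde}) that stay bounded as $t\to\infty$ are the superpositions of constants and of the waves with $\mathrm{Re}\,z<0$.

\begin{theorem}
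In the limit (\ref{limit}), for any fixed $T$:

(a) Let $\mathbf{m}(t)$ be the vector (\ref{form}) built from a wave (\ref{wave}) with $\mathrm{Re}\,z<0$. Then $\sup_{0\le t\le T}\|\Phi(t)\mathbf{m}(0)-\mathbf{m}(t)\|\to0$.

(b) Let $0<\tau<T$. Every stable vector with $\|\delta\bfr(0)\|\le1$ lies, throughout $[\tau,T]$, within $o(1)$ of a vector (\ref{form}) built from a bounded solution of Eq.~(\ref{pde}). The error is uniform over all such stable vectors.
\label{thmmodes}
\end{theorem}

Part (a) says that the oscillating modes exist. Part (b) says that there are no other slow vectors, whether extended or localized, and it applies in particular to the covariant Lyapunov vectors. The longest period is
\begin{equation}
T_{lya}=1/c_{lya}.
\label{period}
\end{equation}
Adding the waves with $\pm k$ gives standing waves in which $\xi$ has a node wherever $\theta$ has an anti-node, as observed in Ref.~\cite{TM05}. For disks the amplitude ratio is $|\theta/\xi|=6^{-1/4}\approx0.64$. The estimate in that work is $1/\sqrt2\approx0.71$.

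\subsection{Lyapunov steps}

Let $\rho_1(t)\ge\rho_2(t)\ge\cdots$ be the singular values of $\Phi(t)$. The numbers $-t^{-1}\ln\rho_p(t)$ are the finite-time Lyapunov exponents. Put $n_p=\lceil(p-2)/4\rceil$, which is the sequence $0,0,1,1,1,1,2,2,2,2,\dots$

\begin{theorem}
In the limit (\ref{limit}), for each $p$ and each $t>0$, $\rho_p(t)$ converges to a non-random number $\bar\rho_p(t)$, and
\begin{equation}
\Big|-\frac1t\ln\bar\rho_p(t)-2\pi\mu\,n_p\Big|\le\frac{C}{t},
\label{steps}
\end{equation}
where $C$ depends only on $d$. The infinite-time exponents satisfy
\begin{equation}
\liminf\;\E(\lambda_1+\dots+\lambda_p)\ge2\pi\mu\,(n_1+\dots+n_p).
\label{true}
\end{equation}
In particular, $\liminf\E\lambda_3\ge2\pi\mu$.
\label{thmsteps}
\end{theorem}

We prove both theorems by finding the limit of the quadratic form (\ref{QN}). The method is the standard one of $\Gamma$-convergence \cite{DM}. It needs a lower bound valid for all paths and a matching family of trial paths.

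\subsection{Selection of the mode structure by the collisions}

Consider pairs of functions $w=(X(s,v),Y(s,\eta))$ with norm $\|w\|^2=\int_0^1\langle X^2+|Y|^2\rangle ds$. The brackets denote the equilibrium average over velocities. A bounded continuous pair gives a vector of the rod model when it is sampled at the points $(s_a(t),v_a)$ and $(j/N,\eta_j)$.

A bounded sequence $w_N$ converges weakly to $w$ if its scalar products with all such sampled pairs converge to those of $w$. It converges strongly if also $\|w_N\|\to\|w\|$. By the law of large numbers, the usual Hilbert space facts hold: bounded sequences have weakly convergent subsequences, and the norm is lower semicontinuous.

Call a sequence of paths on $I$ bounded if $\int_I(\|w_N\|^2+\|\dot w_N\|^2)dt$ is bounded. By the Arzel\`a--Ascoli theorem, such a sequence has a subsequence that converges weakly at every time. Along it, $\dot w_N$ converges weakly in space and time to $(X_t+vX_s,\,Y_t)$.

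The next two lemmas rest on countably many functions of the trajectory that tend to zero in probability. It is enough to prove the theorems along a subsequence of any given subsequence. We may therefore assume that these functions tend to zero almost surely, and fix such a sequence of trajectories. The paths $w_N$ may depend on the trajectory in any way.

\begin{lemma}
If a bounded sequence of paths $w_N$ converges weakly to $w$ at every time in $I$, then
\begin{equation}
\frac1{2N^2}\sum_{t_c\in I}e_c(w_N)\ge K(w)+\int_I\big(\|w_N\|^2-\|w\|^2\big)dt-o(1),
\label{key}
\end{equation}
where
\begin{equation}
K(w)=\frac12\int_Idt\int_0^1ds\,\Big\langle\big|(v-v')Y(s,\eta)-[X(s,v)-X(s,v')]\,\eta\big|^2\Big\rangle
\end{equation}
and $v,v',\eta$ are independent.
\label{lemkey}
\end{lemma}

This is the main estimate, and it is proved in Appendix~\ref{appB}. Suppose now that $Q_N(w_N)$ is bounded. The left side of Eq.~(\ref{key}) is then $O(1/\eps N^2)$ and tends to zero. Both terms on the right are asymptotically non-negative, so both vanish in the limit. This has three consequences.

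First, $K(w)=0$. This forces
\begin{equation}
X=\xi(s,t)+\theta(s,t)\,v,\qquad Y=\theta(s,t)\,\eta ,
\label{gold}
\end{equation}
which is the form (\ref{form}). We identify $w$ with $f=(\xi,\theta)$, and note that $\|f\|^2=\int(\xi^2+d\,\theta^2)ds$.

Second, $\int_I\|w_N\|^2dt\to\int_I\|f\|^2dt$. The norms are equicontinuous and lower semicontinuous at each time, so the convergence is strong, uniformly on $I$.

Third, dropping the collision term in Eq.~(\ref{QN}) and using $\langle v^2\rangle=1$, $\langle v^4\rangle=3$, we obtain
\begin{align}
\liminf Q_N(w_N)\ge Q(f)&=\iint\Big\{\big\langle[\xi_t+v(\xi_s+\theta_t)+v^2\theta_s]^2\big\rangle+(d-1)\theta_t^2\Big\}\,ds\,dt\nonumber\\
&=\iint\Big\{(\xi_t+\theta_s)^2+(\xi_s+\theta_t)^2+2\theta_s^2+(d-1)\theta_t^2\Big\}\,ds\,dt .
\label{Q}
\end{align}
The Euler--Lagrange equations of $Q$ are Eqs.~(\ref{pde}).

\subsection{Trial paths}

\begin{lemma}
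For each smooth $g=(\xi,\theta)$ there are paths $\varphi_N$, linear in $g$, that converge strongly to $g$ and satisfy $Q_N(\varphi_N)\to Q(g)$. They vanish at all times at which $g$ vanishes.
\label{lemtrial}
\end{lemma}

\noindent\emph{Proof.} Let $\ell=\lceil\eps^{-1/3}\rceil$. By Eq.~(\ref{limit}), $\ell\to\infty$ and $\ell=o(N)$. Put $\bar q_j=\ell^{-1}(q_j+\dots+q_{j+\ell-1})$ and
\begin{equation}
X_a=\xi(s_a(t),t)+\theta(s_a(t),t)\,v_a,\qquad Y_j=\theta(\bar q_j(t),t)\,\eta_j .
\label{trial}
\end{equation}
Since $q_j(t)=j/N+o(1)$ uniformly (Appendix~\ref{appB}), these paths converge strongly to $g$.

By the law of large numbers, the $X$ part of $\int\|\dot\varphi_N\|^2dt$ tends to the first term of Eq.~(\ref{Q}). For the $Y$ part we have $\dot Y_j=(\theta_t+\theta_s\,\dot{\bar q}_j)\eta_j$. At a fixed time the rod velocities are independent standard Gaussians, so $\dot{\bar q}_j$ has mean square $1/\ell$. The $Y$ part therefore tends to $(d-1)\iint\theta_t^2$.

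At a collision both lines are at the point $q_j=q_{j+1}$. Thus $Z_i=[\theta(\bar q_i,t)-\theta(q_i,t)]\eta_i$ for $i=j,j+1$, and $|Z_i|\le\sup|\theta_s|\,|\eta_i|\,(q_{i+\ell}-q_i)$. Given a crossing, the other lines are independent and uniform, so $q_{i+\ell}-q_i$ has mean square $O(\ell^2/N^2)$. Moreover $\E\sum_c|u|=O(N^2)$. The collision term in Eq.~(\ref{QN}) thus has mean $O(\eps\ell^2)=O(\eps^{1/3})$. \hfill$\Box$

\subsection{Proof of Theorems \ref{thmmodes} and \ref{thmsteps}}

Let $S(t)$ map $f(0)$ to $f(t)$ for the bounded solutions of Eq.~(\ref{pde}).

\emph{Limits of stable vectors.} Take any sequence of stable vectors with $\|\delta\bfr(0)\|\le1$, and replace them by the rod solutions $w_N$ of Sec.~\ref{rods}. The function $\|w_N\|^2$ is convex and lies between $0$ and $4$ on $[0,N]$. Its derivative is therefore at least $-4/\tau$ at time $\tau$, and at most $4/(N-T)$ at time $T$. By Eq.~(\ref{green}), $Q_N(w_N)\le2/\tau+o(1)$ on $[\tau,T]$. Hence a subsequence converges strongly, uniformly on compact subsets of $t>0$, to some $f$ with $\|f(t)\|\le1$.

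Let $g$ be smooth with compact support in $t>0$, and let $\varphi_N$ be its trial paths. Equation~(\ref{green}) gives $Q_N(w_N,\varphi_N)=0$ on an interval containing the support. Apply Eq.~(\ref{Q}) to $w_N+\alpha\varphi_N$, with $\alpha$ real, and use Lemma~\ref{lemtrial}:
\begin{equation}
Q(f)+2\alpha Q(f,g)+\alpha^2Q(g)\le\limsup Q_N(w_N)+\alpha^2Q(g).
\end{equation}
This can hold for all $\alpha$ only if $Q(f,g)=0$. So $f$ is a bounded weak solution of Eq.~(\ref{pde}). Its Fourier coefficients then show that it is smooth for $t>0$ and that $f(t)=S(t-\tau)f(\tau)$. Every sequence of stable vectors has such a subsequence, and this proves Theorem~\ref{thmmodes}(b).

\emph{Existence of the modes.} We treat real and imaginary parts separately. Multiply the wave by a smooth function of time that equals one at $t=0$ and zero for $t\ge1$. Let $\varphi_N$ be the trial paths of the product. Then $\|\varphi_N(0)-\mathbf{m}(0)\|\to0$. As $\Phi$ is a contraction, we may start the stable vector from $\varphi_N(0)$.

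On $[0,T]$ with $T\ge1$, Eq.~(\ref{green}) gives $Q_N(w_N,w_N-\varphi_N)=(\dot w_N,w_N)(T)\le o(1)$. By the Cauchy--Schwarz inequality, $Q_N(w_N)$ is bounded on the whole of $[0,T]$. The convergence therefore holds down to $t=0$, and the limit $f$ has the same initial value as the wave. Bounded solutions are determined by their initial values, so $f$ is the wave. This proves Theorem~\ref{thmmodes}(a).

\emph{Singular values.} Let $\bar\rho_p(t)$ be the singular values of $S(t)$. This operator is the identity on the two constants. On each Fourier component $k\ne0$ it is a $2\times2$ matrix with eigenvalues $e^{|k|(-\mu\pm ic_{lya})t}$, whose eigenvectors depend only on the sign of $k$. So $S(t)$ is similar to a diagonal operator, through a bounded transformation that does not depend on $t$. This gives Eq.~(\ref{steps}).

The first $p$ singular vectors of $S(t)$ are finite sums of waves and constants. Theorem~\ref{thmmodes}(a) and the max-min principle give $\liminf\rho_p(t)\ge\bar\rho_p(t)$.

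Conversely, suppose that $\rho_p(t)\to\rho>0$ along a subsequence, and let $0<\tau<t$. On the span of the first $p$ singular vectors of $\Phi(t)$,
\begin{equation}
\|\delta\bfr(t)\|\ge\rho_p(t)\|\delta\bfr(0)\|\ge\rho_p(t)\|\delta\bfr(\tau)\| .
\end{equation}
Pass to strong limits of an orthonormal basis of this span. By the first inequality, the limits are linearly independent. By the second, $\|S(t-\tau)f(\tau)\|\ge\rho\|f(\tau)\|$ on their span. Hence $\rho\le\bar\rho_p(t-\tau)$. Letting $\tau\to0$ gives $\rho\le\bar\rho_p(t)$.

\emph{Infinite-time exponents.} The quantity $\ln[\rho_1(t)\cdots\rho_p(t)]$ is subadditive along a trajectory, and the ensemble is stationary. By the subadditive ergodic theorem, for every $t$,
\begin{equation}
\E(\lambda_1+\dots+\lambda_p)\ge-t^{-1}\,\E\ln[\rho_1(t)\cdots\rho_p(t)] .
\end{equation}
The logarithm is non-positive, so Fatou's lemma applies in the limit (\ref{limit}). Using Eq.~(\ref{steps}) and then letting $t\to\infty$ gives Eq.~(\ref{true}). \hfill$\Box$

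\section{Auto-correlation functions}
\label{acf}

\subsection{Momentum auto-correlation function}

Let $C_x(t)=\E[\dot x_j(t)\dot x_j(0)]$, which by cyclic symmetry is the same for every ball. At times comparable with $T_{lya}$ it is of order $1/N$. The next statement is a hard-rod result of a known kind \cite{Jepsen,LP,Roy1}. We include a short proof in the form needed here.

\begin{theorem}
In the limit (\ref{limit}), in the sense of distributions on $t>0$,
\begin{equation}
NC_x(t)\to1+2\sum_{n\ge1}(1-4\pi^2n^2t^2)\,e^{-2\pi^2n^2t^2}.
\label{Cx}
\end{equation}
\label{thmacf}
\end{theorem}

\noindent\emph{Proof.} The function $C_x$ is half the second derivative of $\E(\Delta x)^2$, where $\Delta x$ is the displacement of a ball in time $t$. By stationarity, $\Delta x$ has a fourth moment bounded uniformly in $h$. After decreasing $h_0$ if necessary, we may therefore work with the rods.

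Follow the rod that starts on line $1$. Let $G$ be the net number of lines that pass its initial position to the right by time $t$. Apart from the contribution of line $1$, $G$ is a sum of $N-1$ independent centered variables distributed as $\lfloor s+vt\rfloor$, with $s$ uniform on $[0,1]$ and $v$ Gaussian. At time $t$ the rod is $G+O(1)$ rods to the right of its initial position.

Outside an event of probability $O(N^{-10})$, we have $|G|\le N^{3/5}$, and every arc of length $l\le2N^{-2/5}$ contains $Nl+O(N^{2/5})$ lines at time $t$. Then $N\Delta x=G+O(N^{2/5})$. The exceptional event is negligible because $|\Delta x|\le t\max_a|v_a|$. Hence, uniformly for bounded $t$,
\begin{equation}
N\,\E(\Delta x)^2\to\E\lfloor s+vt\rfloor^2=t^2+\frac16-\sum_{n\ge1}\frac{e^{-2\pi^2n^2t^2}}{\pi^2n^2}.
\end{equation}
Here we averaged over $s$ to get $(vt)^2+\{vt\}(1-\{vt\})$, where $\{\cdot\}$ is the fractional part, and used the Fourier series of the last term. Differentiating twice gives Eq.~(\ref{Cx}). \hfill$\Box$

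\subsection{Relation between the periods}

The constant in Eq.~(\ref{Cx}) comes from the conserved total momentum. For $t>\sqrt3/(2\pi)\approx0.28$ every term of the sum is negative and increasing. The limit thus approaches its plateau monotonically, starting well before $T_{lya}/2$, which is $0.72$ for disks.

Theorems~\ref{thmmodes} and \ref{thmacf} describe the same system on the same time scale. The modes oscillate for arbitrarily many periods while the auto-correlation function has no period. So Eq.~(\ref{TM}) is not a general property of hard-disk dynamics, and the oscillation of the modes cannot be derived from that of $C_x$.

In the wider channels of Ref.~\cite{TM05} the collisions share energy among the velocity components, and $C_x$ does oscillate. Such finite-size oscillations are usually attributed to sound \cite{Roy2}. The natural quantity to compare with $T_{lya}$ is then the longest sound period $T_s$, which is defined by thermodynamics alone. As $h\to0$ the longitudinal force is $Nk_BT/(L-N\sigma)$ and the energy is $dNk_BT/2$. The adiabatic exponent is $(d+2)/d$, so $T_s=\sqrt{d/(d+2)}$ in our units. With Eq.~(\ref{period}) this gives our central relation,
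\begin{equation}
\frac{T_{lya}}{T_s}=2\sqrt{\frac{d+2}{2\sqrt{3d}-d+1}}
=\begin{cases}4\big/\sqrt{2\sqrt6-1}\approx2.026,& d=2,\\[2pt] \sqrt5\approx2.236,& d=3.\end{cases}
\label{ratio}
\end{equation}
The ratio depends on the dimension, and for disks it is close to two but not equal to it.

The simulations in Table I of Ref.~\cite{TM05} lie outside the range of our theorems. They have $\eps\approx0.57$, a clearance that is not small, and the boundary condition (H,P). A comparison is therefore only indicative. In that geometry the mean longitudinal contact distance is $1.913$ and the spacing is $3$. Hard end walls double the longest wavelength, so our formulas give $T_s\approx1.54N$ and $T_{lya}\approx3.11N$. The published values run from $1.52N$ to $1.61N$ for $T_{acf}$, and from $3.06N$ to $3.29N$ for $T_{lya}$. The seven measured ratios lie between $1.96$ and $2.07$, with mean $2.02$.

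\section{Conclusion and remarks}
\label{conclusion}

For hard balls in a narrow dense channel we have derived the form of the Lyapunov modes, their period and their four-point steps from the equations of motion. The curvature of the balls forces every slow tangent vector into the form (\ref{form}). Free streaming of the resulting fields then fixes the dispersion relation (\ref{wave}). The empirical factor two is replaced by the exact ratio (\ref{ratio}), and the modes oscillate even though the momentum auto-correlation function does not.

The coefficient $3$ in Eq.~(\ref{pde}) has a simple origin. The transverse perturbation of a ball follows the field $\theta$ at its averaged position $\bar q_j$, not at its rapidly moving true position. Taking $\ell=1$ in Eq.~(\ref{trial}) would add $(d-1)\theta_s^2$ to $Q$ and replace $3$ by $d+2$. For disks this reproduces the lowest-order kinetic values $\mu\approx0.978$ and $c_{lya}\approx0.676$ of Ref.~\cite{dWvB}, and gives a ratio of $2.092$. The choice $\ell=1$ has no collision cost at any density. We therefore expect the ratio for disks in a very narrow channel to lie between $2.026$ and $2.092$ at all densities, but we have not proved this.

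The restriction $d\le13$ entered only through the roots (\ref{constants}). For $d\ge14$ the roots of Eq.~(\ref{wave}) are real. Theorem~\ref{thmmodes} still holds, and the modes do not oscillate at all, although the sound speed remains positive.

Three questions remain open. We take $h\to0$ first, so we do not treat channels long enough for the velocity components to thermalize within one period, and we do not prove that $T_{acf}=T_s$ there. We have not proved the inequality opposite to Eq.~(\ref{true}), which would give the steps at infinite time. Finally, our statements concern stable and covariant vectors, and not the Gram--Schmidt vectors used in many simulations.

\appendix

\section{The limit of vanishing clearance}
\label{appA}

Here we prove Lemma~\ref{lemrod}. At fixed $N$ and $\sigma$, the equilibrium law approaches in total variation the product of the rod ensemble and the uniform law of the $y_j/h$. Almost every rod trajectory has finitely many collisions in the interval, all binary and with $u\neq0$.

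For the balls, the normal differs from $\bfe_x$ by $O(h)$ and the contact distance differs from $\sigma$ by $O(h^2)$. Each collision therefore exchanges the longitudinal velocities, and preserves the transverse ones, up to $O(h)$. By induction the collision sequence is that of the rods, with times shifted by $O(h)$. The map (\ref{map}) is continuous in $\bfn$ and $\bfu$ away from grazing, and the walls do not change $Y$ or $\dot Y$. This proves (i).

For (ii), stationarity lets us start the subinterval at $t=0$. Unfold each transverse coordinate, divided by $h$, into a phase $\vartheta$ modulo $2$. The phase advances at the transverse speed divided by $h$, and the direction of motion is positive when $0<\vartheta<1$. To simplify the notation we omit the component index. The phase of ball $j$ at its collision $c$ is
\begin{equation}
\vartheta_j(0)+\eta_jt_c/h+F_{jc}+o(1),
\label{phase}
\end{equation}
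where $t_c$ is the collision time of the rods. The term $F_{jc}$ collects the first-order changes in the speeds and in the collision time. It does not depend on $h$, and it is an almost everywhere continuous function of the data $(s,v,\eta)$ and of the phases at earlier collisions.

The collision sequence is locally constant in the data, and $t_c=(s_b-s_a+\text{integer})/(v_a-v_b)$. For different pairs of lines these functions have different poles, so they are linearly independent. If no pair crosses twice, every non-trivial integer combination of the $\eta_jt_c$ is therefore a non-constant analytic function of the data. Its distribution then has a density.

By the Riemann--Lebesgue lemma, the free phases $\vartheta_j(0)+\eta_jt_c/h$ become independent and uniform, and independent of the data. Adding a function of the data and of earlier phases preserves this property. By induction on the collisions, the true phases (\ref{phase}) also become independent and uniform. Each entry of $\varsigma_c$ is the product of two signs read from two of these phases, and this proves (ii). \hfill$\Box$

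\section{The collision term}
\label{appB}

Here we prove Lemma~\ref{lemkey}. Let $I\subset[0,T]$, and divide $[0,T]$ into windows of length $1/(3\ln N)$.

\subsection{Properties of the rod motion}

With probability tending to one, the following hold on $[0,T]$.

(1) \emph{All $|v_a|$ and $|\eta_j|$ are at most $\ln N$.} Then no pair of lines crosses twice in one window. Conditioning on this event keeps the lines and the $\eta_j$ independent, and changes their moments negligibly.

(2) \emph{Each rod and each line has at most $N\ln^5N$ collisions.} By the Chernoff bound, at all times $i/N$ every arc of length $4\ln N/N$ contains at most $\ln^2N$ lines. During the next time step $1/N$, the collisions of a given rod or line involve only the lines in one such arc. There are thus at most $\ln^4N$ of them.

(3) \emph{At most $N^{4/5}$ collisions involve both a given line and a given rod.} Condition on line $a$. In one window each other line crosses it at most once, at a uniform time that is independent of the direction of crossing. The number of the rod on line $a$ therefore performs a random walk with fewer than $N$ independent steps $\pm1$. Whatever its bias, such a walk leaves a site for good with probability at least $c/\sqrt N$, where $c>0$. So it visits that site more than $N^{3/4}$ times with probability at most of order $e^{-cN^{1/4}}$. Summing over sites, lines and windows gives the claim.

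(4) \emph{$q_j(t)=j/N+o(1)$ uniformly in $j$ and $t$.} Indeed,
\begin{equation}
\max\{j:q_j(t)\le x\}=N+\sum_a\lfloor x-s_a-v_at\rfloor .
\end{equation}
By the uniform law of large numbers, the right side is $Nx+o(N)$ uniformly in $x\in[0,1]$ and $t\le T$.

In addition, the empirical distributions of $(s_a,v_a)$ and of $(j/N,\eta_j)$ converge, with all their moments.

\subsection{The accumulated collision matrix}

Fix $0<\delta<1$. In Eq.~(\ref{ec}) put $A=Y_{j+1}-\varsigma_cY_j$, $H=\eta_{j+1}-\varsigma_c\eta_j$ and $\Delta=X_a-X_b$. Then
\begin{equation}
e_c\ge e_c^\delta=|u||A|^2-2\,\sgn(u)\,\Delta\,A\cdot H+1_{|u|>\delta}\,\frac{\Delta^2|H|^2}{|u|}.
\label{trunc}
\end{equation}
Define a symmetric matrix $M(t)$ by $(w,M(t)w)=(2N^2)^{-1}\sum_{t_c\le t}e_c^\delta(w)$, for constant vectors $w$. We show that, in operator norm and uniformly for $t\le T$,
\begin{equation}
M(t)=tD-\Gamma_N(t)+o(1).
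\label{M}
\end{equation}
Here $D$ is diagonal. It equals $1$ on the $Y_j$ and $(d-1)\pi(v_a)$ on $X_a$, where $\pi(v)=\langle1_{|v-v'|>\delta}\rangle\ge1-\delta$. The symmetric matrix $\Gamma_N(t)$ has the entries
\begin{equation}
\frac{d-1}{N}\,\frac{n_t(a,b)}{|u|}\,1_{|u|>\delta}\quad\text{between }X_a\text{ and }X_b,\qquad
\frac1N\,\eta_j\,\nu_t(a,j/N)\quad\text{between }X_a\text{ and }Y_j .
\label{kernel}
\end{equation}
The integer $n_t(a,b)$ is the number of crossings of lines $a$ and $b$ up to time $t$. The integer $\nu_t(a,x)=\lfloor s_a+v_at-x\rfloor-\lfloor s_a-x\rfloor$ is the net number of passages of line $a$ through $x$.

We use the matrix Bernstein inequality \cite{Tropp}. Let $B_i$ be independent, centered, symmetric $n\times n$ matrices with $\|B_i\|\le b$ and $\|\sum_i\E B_i^2\|\le V$. Then $\|\sum_iB_i\|\ge r$ has probability at most $2n\exp[-r^2/(2V+2br/3)]$. In both applications below this probability is smaller than any power of $N$. The bounds therefore hold at all collision times simultaneously.

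\emph{Signs.} Each term of Eq.~(\ref{trunc}) is either free of the signs or linear in one of them. Condition on the data $(s,v,\eta)$. By Lemma~\ref{lemrod}(ii), the linear terms in one window form a sum of independent centered matrices. Each has $O(1)$ non-zero entries, of size $O(\ln^2N/N)$. By (2), $V=O(\ln^9N/N)$. The sum thus has norm at most $N^{-1/3}$. There are $O(\ln N)$ windows, so all terms containing signs can be dropped.

\emph{Terms in $XX$.} What remains of the last term of Eq.~(\ref{trunc}) is $(2N)^{-1}\sum_j|\eta_j|^2G_j$. Here $G_j\ge0$ is the matrix of $\sum1_{|u|>\delta}(X_a-X_b)^2/|u|$, summed over the collisions of rod $j$ up to time $t$. The $G_j$ are independent of $\eta$.

By (3) and (2), $\|G_j\|\le2N^{4/5}/\delta$ and $\|\sum_jG_j\|\le4N\ln^5N/\delta$. We also have $\sum_jG_j^2\le\max_j\|G_j\|\sum_jG_j$. Bernstein's inequality applies with $b$ and $V$ of order $N^{-1/5}\ln^5N$. It lets us replace $|\eta_j|^2$ by its mean $d-1$, with an error at most $N^{-1/20}$.

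The off-diagonal entries are now those of $-\Gamma_N(t)$. The diagonal entry for $X_a$ is $(d-1)N^{-1}\sum_b1_{|u|>\delta}\,n_t(a,b)/|u|$. Given line $a$, the terms of this sum are independent and bounded by $T+1/\delta$. Given the velocities, $n_t(a,b)$ has mean $|u|t$. By Hoeffding's inequality and monotonicity in $t$, this entry is $(d-1)\pi(v_a)t+o(1)$, uniformly in $a$ and $t$.

\emph{Terms in $YY$ and $XY$.} Consider the bond between rods $j$ and $j+1$. At each collision on this bond the faster line passes it to the right, and the slower line passes it to the left. Let $\nu_{aj}$ be the net number of passages of line $a$ up to time $t$. The sums over the collisions on the bond telescope:
\begin{equation}
\sum_c|u|=\sum_av_a\nu_{aj},\qquad \sum_c\sgn(u)\,\Delta=\sum_aX_a\nu_{aj}.
\end{equation}
By (4), $\nu_{aj}=\nu_t(a,j/N)$ unless line $a$ is within $o(1)$ of $j/N$ at time $0$ or time $t$. Uniformly in $j$ and $t$ there are $o(N)$ such lines, and for them the difference is at most $2$.

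The uniform law of large numbers then gives $N^{-1}\sum_av_a\nu_{aj}\to\langle v^2\rangle t=t$. Each rod belongs to two bonds, so the diagonal entry for $Y_j$ is $t+o(1)$. The $XY$ block differs from that of $-\Gamma_N(t)$ by a matrix whose squared entries sum to $N^{-2}\sum_j|\eta_j|^2\,o(N)=o(1)$. This proves Eq.~(\ref{M}).

\subsection{Passage to the limit}

For a path $w_N$, integration by parts gives
\begin{equation}
\frac1{2N^2}\sum_{t_c\in I}e_c^\delta(w_N)=(w_N,Mw_N)\big|_{t_1}^{t_2}-2\int_I(\dot w_N,Mw_N)\,dt .
\end{equation}
For a bounded sequence of paths, the error in Eq.~(\ref{M}) contributes $o(1)$. The term $tD$ contributes $\int_I(w_N,Dw_N)dt$.

The entries (\ref{kernel}) are $1/N$ times samples of fixed kernels. These kernels are almost everywhere continuous and grow at most polynomially in the velocities. They can be approximated in mean square by finite sums of products of bounded continuous functions, and the empirical mean square error converges to the exact one. Hence $\Gamma_N(t)w_N(t)$ converges strongly for each $t$, with bounded norm. Since $\dot w_N$ converges weakly, we can pass to the limit in the terms containing $\Gamma_N$.

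We now undo the integration by parts in the limit. The time derivative of $n_t(a,b)/|u|$ is the periodic Dirac function of $s_a(t)-s_b(t)$. The time derivative of $\nu_t(a,x)$ is $v_a$ times the periodic Dirac function of $s_a(t)-x$. The result is
\begin{equation}
\frac1{2N^2}\sum_{t_c\in I}e_c^\delta(w_N)=K^\delta(w)+\int_I\big[(w_N,Dw_N)-(w,Dw)\big]dt+o(1),
\label{last}
\end{equation}
where, with $X'=X(s,v')$ and $u=v-v'$,
\begin{equation}
K^\delta(w)=\frac12\iint\big\langle u^2|Y|^2-2u(X-X')\,\eta\cdot Y+1_{|u|>\delta}(X-X')^2|\eta|^2\big\rangle\,ds\,dt .
\end{equation}
The form $D-(1-\delta)$ is non-negative, and hence weakly lower semicontinuous. The integral in Eq.~(\ref{last}) is therefore at least $(1-\delta)\int_I(\|w_N\|^2-\|w\|^2)dt-o(1)$. Finally $K^\delta(w)\to K(w)$ as $\delta\to0$, which gives Eq.~(\ref{key}). \hfill$\Box$

\end{document}
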